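\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\Omtilde}{\widetilde{\Omega}}
\newcommand{\Ctilde}{\widetilde{C}}

\begin{document}

\title[Failure of the extension theorem]{Failure of the Extension Theorem for $F$-regular Varieties}
\author{Claude}
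\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In \cite{GKKP}, Greb, Kebekus, Kov\'acs and Peternell prove that every
differential form on the smooth locus of a complex klt variety extends to a
resolution. Kebekus and Schnell \cite{KebSch} prove the same for rational
singularities. In characteristic $p$ one has to allow logarithmic poles even
for toric varieties, and the statement with logarithmic poles still fails for
some klt surfaces in small characteristic \cite{Graf}. The natural candidates
for an extension theorem are the strongly $F$-regular varieties. For these
it is known in dimension two by Graf \cite{Graf}, and for $1$-forms in every
dimension by Kawakami and Sato \cite{KawSato}. For forms of higher degree the
problem has, to our knowledge, remained open.

The problem is closely tied to the Cartier operator on Zariski differentials,
\[
  \Ctilde:\ \HH^a(F_*\Omtilde^\bullet_X)\longrightarrow \Omtilde^a_X .
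\]
Blickle \cite{Blickle} constructed this map for every normal variety and showed
that it is bijective in the toric case. He asked for which varieties this
holds, and related surjectivity in the top degree to $F$-injectivity.
Kawakami \cite{Kaw} later showed that surjectivity in degree $a$ implies
logarithmic extension of $a$-forms, and this is how the theorem of Kawakami and
Sato is proved.

We show that the logarithmic extension theorem is false for strongly
$F$-regular varieties in every positive characteristic. The hypersurface
\[
  t^{2p+1}=z_0z_1\cdots z_p+(z_p-z_0)^p+\sum_{l=1}^{p-1}c_l\,(z_l-z_0)^p
\]
in the affine space with coordinates $t,z_l,c_l$ is strongly $F$-regular of
dimension $2p$. It carries a Zariski $p$-form whose pole along an exceptional
divisor is worse than logarithmic (Theorem \ref{main}).

We also determine in which degrees strong $F$-regularity forces $\Ctilde$ to be
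surjective. In dimension $d$, and for each $p$, these are exactly
\[
  a=0,\ 1,\ d-1,\ d
\]
(Theorem \ref{degrees}). The new positive case is $a=d-1$, which we prove for
all normal $F$-pure varieties (Theorem \ref{subtop}). It completes the proof of
the extension theorem for strongly $F$-regular threefolds. Thus our example for
$p=2$, a $2$-form on a fourfold, has the least possible degree and dimension.
For odd $p$ the failure of surjectivity on fourfolds comes from the curvature of
a planar web.

\subsection{Notation and $F$-singularities}

We work over an algebraically closed field $k$ of characteristic $p>0$, and $F$
is the absolute Frobenius. Varieties are integral. We write $\dlog g=dg/g$.

Let $R$ be a domain of finite type over $k$. An additive map $\phi:R\to R$ is
\emph{$p^{-e}$-linear} if $\phi(g^{p^e}h)=g\phi(h)$. The ring $R$ is
\emph{$F$-pure} if some $p^{-1}$-linear map sends $1$ to $1$. It is
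\emph{strongly $F$-regular} if every nonzero element is sent to $1$ by a
$p^{-e}$-linear map for some $e>0$. A variety has one of these properties if its
affine open subsets do. We use the following facts.

\begin{proposition}[{Hochster and Huneke, \cite[Theorems 3.1 and 3.3]{HH}}]\label{HH}
Regular domains are strongly $F$-regular, and strongly $F$-regular domains are
normal. A subring which is a direct summand of a strongly $F$-regular domain is
strongly $F$-regular. If $R[1/g]$ is strongly $F$-regular and a $p^{-e}$-linear
map $R\to R$ with $e>0$ sends $g$ to $1$, then $R$ is strongly $F$-regular.
\end{proposition}

\subsection{The Cartier operator}

Let $U$ be smooth of dimension $d$. The Cartier operator $C$ of \cite{Cartier}
(see also \cite[\S7]{Katz}) sends closed forms on $U$ to forms. It is additive
and multiplicative, commutes with pullback, kills exact forms, and satisfies
$C(g^p)=g$ and $C(\dlog g)=\dlog g$. For a closed $1$-form $\eta$ and a vector
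field $\theta$ one has Cartier's formula
\begin{equation}\label{cartier}
  \bigl((C\eta)(\theta)\bigr)^p=\eta(\theta^p)-\theta^{p-1}\bigl(\eta(\theta)\bigr).
\end{equation}
In local coordinates, $C(g\,dx_1\wedge\dots\wedge dx_d)$ is obtained by taking
the $p$-th root of the coefficient of $(x_1\cdots x_d)^{p-1}$ in the expansion
of $g$ over $\OO_U^p$. It follows that the pairing
\begin{equation}\label{pairing}
  F_*\Omega^a_U\otimes F_*\Omega^{d-a}_U\longrightarrow\Omega^d_U,\qquad
  \eta\otimes\beta\longmapsto C(\eta\wedge\beta),
\end{equation}
is perfect.

Now let $i:U\hookrightarrow X$ be the smooth locus of a normal variety. The
sections of $\Omtilde^a_X=i_*\Omega^a_U$ are the \emph{Zariski $a$-forms}, also
called reflexive forms. They are the rational forms without poles in codimension
one. The map $\Ctilde$ is induced by $C$. If $X$ is affine, it is surjective in
degree $a$ exactly when every Zariski $a$-form is $C\beta$ for a closed Zariski
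form $\beta$.

\subsection{Logarithmic poles}\label{logpoles}

Let $E$ be a prime divisor on a normal variety $Y$ which is proper and birational
over $X$. Let $v$ be the corresponding valuation of $k(X)$, with valuation ring
$(\OO_v,\mm_v)$. We denote by $\Omega^a_v$ the stalk of $\Omega^a_Y(\log E)$ at
the generic point of $E$. It is the free $\OO_v$-module generated by all forms
$\dlog g_1\wedge\dots\wedge\dlog g_a$ with $g_j\in k(X)^*$. For a nonzero
rational $a$-form put
\[
  v(\omega)=\max\{n\in\ZZ : \omega\in\mm_v^n\,\Omega^a_v\}.
\]

\begin{definition}
The variety $X$ satisfies \emph{logarithmic extension for $a$-forms} if
$v(\omega)\geq0$ whenever $\omega$ is a Zariski $a$-form on an open subset
of $X$ and $v$ is a valuation as above with center in that subset.
\end{definition}

Equivalently, on each such $Y$ every Zariski $a$-form has at most logarithmic
poles along the exceptional divisors. This is the notion used in \cite{Kaw} and
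\cite{KawSato}.

We will compute with monomial valuations. Suppose that $X$ is affine of dimension
$d$ and $k(X)=k(x_1,\dots,x_d)$. Give the $x_j$ integer weights with greatest
common divisor $1$, and let $v$ assign to a polynomial the least weight of its
monomials. After a monomial change of coordinates, $v$ is the order of vanishing
along a coordinate hyperplane. Hence the $\dlog x_j$ are a basis of $\Omega^1_v$,
and the residue field of $v$ has transcendence degree $d-1$. If $v\geq 0$ on
$\Gamma(X,\OO_X)$, then $v$ comes from a divisor $E$ as above by a theorem of
Zariski \cite[Lemma 2.45]{KM}.

The two results mentioned at the beginning read as follows.

\begin{theorem}[{Kawakami, \cite[Theorem A]{Kaw}}]\label{kawakami}
Let $X$ be a normal variety. If $\Ctilde$ is surjective in degree $a$, then $X$
satisfies logarithmic extension for $a$-forms.
\end{theorem}

\begin{theorem}[{Kawakami and Sato, \cite[Theorem 3.2]{KawSato}}]\label{oneforms}
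If $X$ is strongly $F$-regular, then $\Ctilde$ is surjective in degree $1$.
\end{theorem}

\section{Cartier operator for $F$-pure varieties}

A form of degree $d-1$ is a vector field with values in the canonical bundle. We
use the right hand side of \eqref{cartier} to write down a preimage of it under
$C$. For a derivation $\theta$ of a function field $K/k$ and any
$\eta\in\Omega^1_{K/k}$, closed or not, put
\[
  Q(\theta,\eta)=\eta(\theta^p)-\theta^{p-1}\bigl(\eta(\theta)\bigr).
\]
This expression is $K^p$-linear in $\eta$.

\begin{lemma}\label{homog}
For $u\in K$ one has $Q(u\theta,\eta)=u^pQ(\theta,\eta)$.
\end{lemma}
\begin{proof}
Hochschild's formula \cite[Theorem 25.5]{Matsumura} holds for a derivation of any
commutative ring of characteristic $p$. It states that
\[
  (u\theta)^p=u^p\theta^p+b\,\theta,\qquad\text{where } b=(u\theta)^{p-1}(u).
\]
With $w=\eta(\theta)$ this gives $\eta((u\theta)^p)=u^p\eta(\theta^p)+bw$. Next
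extend $\theta$ to $K[T]$ by $\theta(T)=w$, and apply the formula to $T$. We get
$(u\theta)^{p-1}(uw)=u^p\theta^{p-1}(w)+bw$. Subtracting the two equations proves
the lemma.
\end{proof}

\begin{theorem}\label{subtop}
Let $X$ be a normal $F$-pure variety of dimension $d\geq1$. Then $\Ctilde$ is
surjective in degrees $d-1$ and $d$. In particular, $X$ satisfies logarithmic
extension for forms of these degrees.
\end{theorem}
\begin{proof}
We may assume that $X$ is affine, with smooth locus $U$. Choose a
$p^{-1}$-linear map $\sigma:\OO_X\to\OO_X$ with $\sigma(1)=1$.

The top degree is well known. For a $d$-form $\alpha$ on $U$, the pairing
\eqref{pairing} gives a $d$-form $\beta$ on $U$ with $C(g\beta)=\sigma(g)\alpha$
for all $g$, and so $C\beta=\alpha$.

Let $\alpha$ be a $(d-1)$-form on $U$. A local generator $\mu$ of $\Omega^d_U$
determines a regular vector field $\theta$ by the rule
$\eta\wedge\alpha=\eta(\theta)\mu$ for all $1$-forms $\eta$. Set
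\[
  L(\eta)=\sigma\bigl(Q(\theta,\eta)\bigr)\,\mu .
\]
Replacing $\mu$ by $u^{-1}\mu$ replaces $\theta$ by $u\theta$, which leaves $L$
unchanged by Lemma \ref{homog}. So we obtain an $\OO_U$-linear map
$L:F_*\Omega^1_U\to\Omega^d_U$ on all of $U$. By \eqref{pairing} there is a
$(d-1)$-form $\beta$ on $U$ with $L(\eta)=C(\eta\wedge\beta)$. For closed $\eta$,
formula \eqref{cartier} now yields
\begin{equation}\label{closedeta}
  C(\eta\wedge\beta)=(C\eta)(\theta)\,\mu=C\eta\wedge\alpha .
\end{equation}
Take $\eta=dg$. Since $C$ kills $d(g\beta)$, we find
$C(g\,d\beta)=-C(dg\wedge\beta)=0$ for every local function $g$. Hence $d\beta=0$,
again by \eqref{pairing}. Then take $\eta=\dlog g$ in \eqref{closedeta}. This gives
$\dlog g\wedge C\beta=\dlog g\wedge\alpha$ for every local unit $g$, and
therefore $C\beta=\alpha$. The last assertion follows from Theorem
\ref{kawakami}.
\end{proof}

For $d=2$ this gives a proof without classification of the extension theorem for
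normal $F$-pure surfaces, for which see \cite{Graf} and \cite{KawTak}. For
$1$-forms on $F$-pure threefolds see \cite{KawThree}. Since $\Ctilde$ is always
surjective in degree $0$, Theorems \ref{oneforms} and \ref{subtop} together give:

\begin{corollary}\label{threefolds}
Let $X$ be strongly $F$-regular of dimension at most three. Then $\Ctilde$ is
surjective in every degree, and $X$ satisfies logarithmic extension for forms of
every degree.
\end{corollary}

\section{Failure of extension for $F$-regular hypersurfaces}

In this section we construct the main example. Like the forms on Koll\'ar's
inseparable covers \cite{Kollar}, our form exists because differentiation
ignores $p$-th powers in an equation. Here the $p$-th powers are arranged so that
they do not affect the Frobenius splitting either. Nothing from the previous
section is used.

\subsection{The hypersurface}

In the polynomial ring
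\[
  S=k[t,z_0,\dots,z_p,c_1,\dots,c_{p-1}]
\]
put $y_l=z_l-z_0$ for $1\leq l\leq p$, and
\[
  P=z_0z_1\cdots z_p,\qquad W=P+y_p^p+\sum_{l=1}^{p-1}c_l\,y_l^p,\qquad
  f=W-t^{2p+1}.
\]
The polynomial $f$ is linear in $c_1$ with coprime coefficients, so it is
irreducible. Let $R=S/(f)$ and $X=\Spec R$. This is a variety of dimension $2p$.

\begin{lemma}\label{Freg}
The variety $X$ is strongly $F$-regular.
\end{lemma}
\begin{proof}
We follow the method of Fedder \cite{Fedder} and Glassbrenner
\cite{Glassbrenner}. The monomials with all exponents less than $p$ are a basis of
$S$ over $S^p$. Let $\psi(g)$ be the $p$-th root of the coefficient of
$tP^{p-1}$ in $g$. The map $g\mapsto\psi(f^{p-1}g)$ is $p^{-1}$-linear and
preserves the ideal $(f)$, so it descends to $R$.

Write $f=P+G$. The variables $z_l$ occur in $G$ only through their $p$-th powers.
Thus all exponents of the $z_l$ in $tP^jG^{p-1-j}$ are congruent to $j$ modulo
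$p$, and only the term $j=p-1$ contributes to $\psi(f^{p-1}t)$. Hence
$\psi(f^{p-1}t)=1$. The ring $R[1/t]$ is regular because
$\partial f/\partial t=-t^{2p}$. Now apply Proposition \ref{HH}.
\end{proof}

\subsection{The form}

Put $\lambda_l=\dlog z_l$ and $\kappa=dc_1\wedge\dots\wedge dc_{p-1}$. For
$1\leq l\leq p-1$ let $\kappa_l$ be the contraction of $\kappa$ with
$\partial/\partial c_l$, so that $dc_j\wedge\kappa_l=\delta_{jl}\kappa$, and let
$\mu_l=\lambda_l-c_l\lambda_p$. On $\Spec S$ consider the rational forms
\begin{align*}
  \gamma&=\frac{z_0^p}{P}\,\kappa-\sum_{l=1}^{p-1}\mu_l\wedge\kappa_l,\\
  \eta&=\Bigl(P\lambda_p+\sum_{l=0}^{p}z_l^p\lambda_l\Bigr)\wedge\kappa
        -\sum_{l=1}^{p-1}dP\wedge\mu_l\wedge\kappa_l,
\end{align*}
of degrees $p-1$ and $p$.

\begin{lemma}\label{identity}
The form $\eta$ has polynomial coefficients, and
\[
  \eta=dW\wedge\gamma+W\lambda_p\wedge\kappa .
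\]
\end{lemma}
\begin{proof}
The forms $P\lambda_p$, $z_l^p\lambda_l$ and
$dP\wedge\lambda_l=\sum_{j\neq l}P\,\lambda_j\wedge\lambda_l$ have polynomial
coefficients. This proves the first claim. For the second we have
\[
  dW=dP+\sum_{l=1}^{p-1}y_l^p\,dc_l,\qquad dP=P\,(\lambda_0+\dots+\lambda_p),
\]
and therefore
\[
  dW\wedge\gamma=
  \Bigl(z_0^p\sum_{l=0}^p\lambda_l+\sum_{l=1}^{p-1}y_l^p\mu_l\Bigr)\wedge\kappa
  -\sum_{l=1}^{p-1}dP\wedge\mu_l\wedge\kappa_l .
\]
Inside the parentheses the coefficient of $\lambda_l$ is $z_l^p$ for $l<p$, since
$z_0^p+y_l^p=z_l^p$. The coefficient of $\lambda_p$ is
\[
  z_0^p-\sum_{l=1}^{p-1}c_ly_l^p=z_0^p+y_p^p+P-W=z_p^p+P-W .
\]
Adding $W\lambda_p\wedge\kappa$ gives $\eta$.
\end{proof}

On $X$ we have $W=t^{2p+1}$ and $dW=t^{2p}dt$. The lemma thus gives two
expressions for one rational $p$-form on $X$:
\begin{equation}\label{omega}
  \omega=t^{-2p}\,\eta=dt\wedge\gamma+t\,\lambda_p\wedge\kappa .
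\end{equation}

\begin{corollary}\label{zariski}
The form $\omega$ is a Zariski $p$-form on $X$.
\end{corollary}
\begin{proof}
The first expression is regular where $t\neq0$, and the second where $P\neq0$. No
$z_l$ divides $W$, so $t=W=P=0$ has codimension three in $\Spec S$. Hence
$t=P=0$ has codimension two in $X$.
\end{proof}

\subsection{The valuation}

Solving $f=0$ for $c_1$ gives
\begin{equation}\label{cone}
  c_1=y_1^{-p}\Bigl(t^{2p+1}-P-y_p^p-\sum_{l=2}^{p-1}c_ly_l^p\Bigr),
  \qquad P=z_0\prod_{l=1}^p(z_0+y_l).
\end{equation}
So $k(X)$ is the field of rational functions in the $2p$ variables
\[
  t,\ z_0,\ y_1,\dots,y_p,\ c_2,\dots,c_{p-1}.
\]
Let $v$ be the monomial valuation in these variables with
\[
  v(t)=p(p+1),\qquad v(z_0)=p(2p+1),\qquad v(y_l)=(p+1)(2p+1),
\]
and $v(c_l)=0$ for $l\geq2$. These weights have greatest common divisor $1$.

Since $v(y_l)>v(z_0)$, all $z_l$ have the same value. Each of $t^{2p+1}$, $P$ and
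$y_l^p$ has value $p(p+1)(2p+1)$, so \eqref{cone} shows that $v(c_1)\geq0$. Thus
$v\geq0$ on $R$. By \S\ref{logpoles}, $v$ is the valuation of a prime divisor over
$X$.

\begin{theorem}\label{main}
In every characteristic $p>0$, the strongly $F$-regular hypersurface $X$ fails
logarithmic extension for $p$-forms: the Zariski form $\omega$ satisfies
\[
  v(\omega)=-p^2 .
\]
More generally, whenever $p\leq a\leq d-p$ there is a strongly $F$-regular variety
of dimension $d$, with hypersurface singularities, which fails logarithmic
extension for $a$-forms.
\end{theorem}
\begin{proof}
The forms $dt$, $dc_l$, $\lambda_l$ and $\mu_l$ all lie in $\Omega^1_v$. So the
second expression in \eqref{omega} gives
\[
  \omega\equiv\frac{t\,z_0^p}{P}\;\dlog t\wedge\kappa \pmod{\Omega^p_v}.
\]
The function $tz_0^p/P$ has value $v(t)-v(z_0)=-p^2$. The form
$\dlog t\wedge\kappa$ lies in $\Omega^p_v$, and it remains to see that its value
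is exactly $0$.

Expand this form in the basis of $\Omega^p_v$ given by the logarithmic
differentials of our variables. By \eqref{cone}, the coefficient of
\[
  \dlog t\wedge\dlog z_0\wedge\dlog c_2\wedge\dots\wedge\dlog c_{p-1}
\]
is
\[
  c_2\cdots c_{p-1}\,z_0\frac{\partial c_1}{\partial z_0}
  =-\,c_2\cdots c_{p-1}\,y_1^{-p}\,z_0\frac{\partial P}{\partial z_0},
\]
where the $y_l$ are held fixed. The term of least weight in
$z_0\,\partial P/\partial z_0$ is $(p+1)z_0^{p+1}=z_0^{p+1}$, and
$v(z_0^{p+1})=v(y_1^p)$. So this coefficient is a unit of $\OO_v$, and
$v(\omega)=-p^2$.

For the last assertion take $X\times\Gm^{d-2p}$, with coordinates $w_j$ on the
torus. The proof of Lemma \ref{Freg} applies to it unchanged. Give the $w_j$ weight
$0$. Then the Zariski form
$\omega\wedge\dlog w_1\wedge\dots\wedge\dlog w_{a-p}$ has value $-p^2$.
\end{proof}

\begin{remark}
The pole can also be seen without valuations. Map $\Aff^p$, with coordinates
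$s,c_1,\dots,c_{p-1}$, to $X$ by $t=s^{p+1}$ and $z_0=\dots=z_p=s^{2p+1}$. The
locus $s\neq 0$ goes to the smooth locus. Either expression in \eqref{omega}
shows that $\omega$ pulls back to $(s^{-p}+s^{p+1})\dlog s\wedge\kappa$.
\end{remark}

\section{An obstruction from planar webs}

By Theorems \ref{kawakami} and \ref{main}, in characteristic $2$ there is a
strongly $F$-regular fourfold on which $\Ctilde$ is not surjective in degree $2$.
We now produce such a fourfold for every odd $p$. We first exhibit a relation among
three $1$-forms on the plane which cannot be lifted through $C$ along the
foliations they define. Then we encode this relation in a single Zariski $2$-form.

\subsection{Three foliations}

Let $p$ be odd, $A=k[x,y]$ and $\mm=(x,y)$. Consider the rational functions
\[
  H_1=y/x,\qquad H_2=x+y/x,\qquad H_3=H_1(H_1+H_2),
\]
and the forms
\begin{align*}
  \alpha_1&=x^3(2H_1+H_2)\,dH_1=(x^2+3y)(x\,dy-y\,dx),\\
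  \alpha_2&=x^3H_1\,dH_2=y\,(x^2dx+x\,dy-y\,dx),\\
  \alpha_3&=-x^3\,dH_3=-\alpha_1-\alpha_2 .
\end{align*}
By a \emph{lift} we mean a triple $\beta=(\beta_1,\beta_2,\beta_3)$ of closed
rational $1$-forms with $\beta_1+\beta_2+\beta_3=0$ and $C\beta_j=\alpha_j$. The
next lemma is a version of the classical fact that a $3$-web of nonzero curvature
has no abelian relation \cite{BB}.

\begin{lemma}\label{web}
There is no lift with $\alpha_j\wedge\beta_j=0$ for all $j$.
\end{lemma}
\begin{proof}
We have $k(x,y)=k(H_1,H_2)$. Let $\partial_1,\partial_2$ be the partial
derivatives with respect to $H_1,H_2$. Such a lift would have $\beta_1=g\,dH_1$ and
$\beta_2=h\,dH_2$, with $g,h\neq0$ and $\partial_2g=\partial_1h=0$. Since
$\beta_1+\beta_2$ is proportional to $dH_3$, we get $gH_1=h\,(2H_1+H_2)$. The
logarithmic derivative with respect to $H_1$ is
\[
  \frac{\partial_1g}{g}+\frac1{H_1}=\frac{2}{2H_1+H_2}.
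\]
The left side is killed by $\partial_2$. The right side is not, as $p$ is odd.
\end{proof}

For $r\in k^*$ the level curves $H_j=r$ are cut out by the polynomials
\[
  y-rx,\qquad y+x^2-rx,\qquad 2y^2+(y-r)x^2 .
\]
These are irreducible and pairwise non-proportional, and they all lie in $\mm$.
For each $N\geq1$ choose $N$ distinct values of $r$, and let $f_{j,N}\in\mm^N$ be
the product of the corresponding polynomials for $H_j$.

\begin{lemma}\label{krull}
For some $N$ there is no lift with polynomial coefficients such that
$\alpha_j\wedge\beta_j\in f_{j,N}\,\Omega^2_A$ for all $j$.
\end{lemma}
\begin{proof}
Suppose that such a lift exists for every $N$. Let $M$ be the $A^p$-module of
triples of closed polynomial $1$-forms which have sum zero and are killed by $C$.
The polynomial lifts form one coset $\beta+M$. Put
$\tau(\beta)=(\alpha_j\wedge\beta_j)_j$, and let $o$ be the class of $\tau(\beta)$
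in the finitely generated $A^p$-module $T=(\Omega^2_A)^3/\tau(M)$.

By assumption $o$ lies in the image of $\mm^N(\Omega^2_A)^3$ for all $N$. Hence
$o\in\bigcap_n\nn^nT$, where $\nn=\mm\cap A^p$. Krull's intersection theorem gives
a nonzero $g\in A$ with $g^po=0$. So $g^p\tau(\beta)=\tau(\beta')$ for some
$\beta'\in M$. Then $\beta-g^{-p}\beta'$ is a lift killed by $\tau$, contrary to
Lemma \ref{web}.
\end{proof}

\subsection{The fourfold}

Fix $N$ as in Lemma \ref{krull} and write $f_j=f_{j,N}$. Let
\[
  B=A[u_1,v_1,u_2,v_2,u_3,v_3]\subset A[u_1^{\pm1},u_2^{\pm1},u_3^{\pm1}],
  \qquad v_j=f_j/u_j .
\]
The ring $B$ is $\ZZ^3$-graded by the exponents of the $u_j$, and each graded
piece is free of rank one over $A$. Let $B_0$ be its subring of total degree zero,
which is generated over $A$ by the products $u_lv_j$. Then $Z=\Spec B_0$ is a
fourfold with function field $k(x,y,u_2/u_1,u_3/u_1)$.

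\begin{lemma}
The ring $B$ and the variety $Z$ are strongly $F$-regular.
\end{lemma}
\begin{proof}
Let $D$ be a strongly $F$-regular domain and $0\neq g\in D$. Choose a
$p^{-e}$-linear map $\phi$ with $\phi(g)=1$, and put $q=p^e$. Define a
$p^{-e}$-linear map on $D[u^{\pm1}]$ by
\[
  h\,u^{1+qn}\longmapsto\phi(gh)\,u^n\qquad(h\in D,\ n\in\ZZ),
\]
and by zero in the remaining degrees. If $n<0$ and $h\in g^{q|n|-1}D$, then
$\phi(gh)\in g^{|n|}D$. So the map preserves $D[u,g/u]$. It sends $u$ to $1$, and
hence $D[u,g/u]$ is strongly $F$-regular by Proposition \ref{HH}. Applying this
three times settles $B$, and $B_0$ is a direct summand of $B$.
\end{proof}

\begin{proposition}\label{fourfold}
On $Z$ the map $\Ctilde$ is not surjective in degree $2$.
\end{proposition}
\begin{proof}
The open sets $u_lv_j\neq0$ cover $Z$ outside a finite set, because the
$f_j=u_jv_j$ are pairwise coprime. Over each of them $\Spec B\to Z$ is a trivial
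$\Gm$-bundle, with fiber coordinate $u_l$. Consider the rational form
\[
  \zeta=\alpha_2\wedge\dlog\frac{u_2}{u_1}+\alpha_3\wedge\dlog\frac{u_3}{u_1}
\]
on $Z$. Its pullback to $\Spec B$ is $\sum_{j=1}^3\alpha_j\wedge\dlog u_j$.

We first check that $\zeta$ is a Zariski form. It suffices to show that
$\alpha_j\wedge\dlog u_j$ is regular at each height one prime of $B$ containing
$u_j$. By flatness such a prime lies over the generic point of a component of
$f_j=0$. This component is a level curve of $H_j$, so at that point
$\alpha_j=g\,df_j+f_j\rho$ with $g$ and $\rho$ regular. Thus
\[
  \alpha_j\wedge\dlog u_j=(g\,dv_j+v_j\rho)\wedge du_j
\]
is regular.

Suppose that $\zeta=C\xi$ for a closed Zariski form $\xi$ on $Z$. Each of the smooth
open subsets
\[
  U_j=\Spec A[v_j^{\pm1},\ u_l^{\pm1}\ (l\neq j)]\subset\Spec B
\]
is smooth over $Z$, so it maps to the smooth locus. The pullback of $\xi$ is
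therefore regular on each $U_j$. It is closed, and it is killed by contraction with
$\sum u_j\,\partial/\partial u_j$.

Let $\xi_0$ be the component of degree $0\in\ZZ^3$ of this pullback. It has the same
three properties. Since $C$ divides degrees by $p$, we also have
$C\xi_0=\sum\alpha_j\wedge\dlog u_j$. Write
\[
  \xi_0=\beta_0+\sum_{j=1}^3\beta_j\wedge\dlog u_j
        +\sum_{j<l}b_{jl}\,\dlog u_j\wedge\dlog u_l,
\]
where the coefficients are rational forms on $\Spec A$. Comparing coefficients
shows that $(\beta_1,\beta_2,\beta_3)$ is a lift.

On $U_j$ substitute $\dlog u_j=\dlog f_j-\dlog v_j$. Regularity of $\xi_0$ there
shows that $\beta_j$ and $\beta_0+\beta_j\wedge\dlog f_j$ have polynomial
coefficients. The same statement for an index $l\neq j$ shows that $\beta_0$ has no
pole along $f_j=0$. Hence $\beta_j\wedge df_j$ is divisible by $f_j$.

At each generic point of the reduced curve $f_j=0$, both $\alpha_j$ and $\beta_j$
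are therefore multiples of the nonzero covector $df_j$. So $f_j$ divides
$\alpha_j\wedge\beta_j$, which contradicts the choice of $N$.
\end{proof}

Putting the results together we obtain the following theorem.

\begin{theorem}\label{degrees}
Fix $p>0$ and $0\leq a\leq d$. The Cartier operator
\[
  \Ctilde:\ \HH^a(F_*\Omtilde^\bullet_V)\longrightarrow\Omtilde^a_V
\]
is surjective for all strongly $F$-regular varieties $V$ of dimension $d$ over $k$
if and only if $a\in\{0,1,d-1,d\}$.
\end{theorem}
\begin{proof}
Surjectivity is clear for $a=0$. For the other listed degrees it is given by
Theorems \ref{oneforms} and \ref{subtop}.

Let $2\leq a\leq d-2$. There is an affine strongly $F$-regular fourfold $V_0$ with a
Zariski $2$-form $\zeta$ outside the image of $\Ctilde$. For $p=2$ this follows
from Theorems \ref{kawakami} and \ref{main}, and for odd $p$ it is Proposition
\ref{fourfold}. Take $V=V_0\times\Gm^{d-4}$ and put
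$\epsilon=\dlog w_1\wedge\dots\wedge\dlog w_{a-2}$. Suppose that
$\zeta\wedge\epsilon=C\xi$ for a closed Zariski form $\xi$ on $V$. In the component
of $\xi$ of degree zero in all the $w_j$, the coefficient of $\epsilon$ is then a
closed Zariski form on $V_0$ which $C$ sends to $\zeta$. This is a contradiction.
\end{proof}

For $p=2$, Theorem \ref{main} shows that the same four degrees are exactly those in
which logarithmic extension holds for all strongly $F$-regular varieties. For odd
$p$ we do not know whether it holds when $2\leq\min(a,d-a)<p$. By Theorem
\ref{degrees}, it cannot be deduced in that range from surjectivity of $\Ctilde$.

\end{document}
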